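\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wk}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Diss}{Diss}
\DeclareMathOperator{\Id}{Id}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
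\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
{\theoremstyle{remark}\newtheorem{remark}[definition]{Remark}}
\numberwithin{equation}{section}

\begin{document}

\title[Homogenisation of Dislocation Flow at Large Strain]{Discrete-to-Field Homogenisation of Dislocation-Driven Elasto-Plasticity at Large Strain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We pass from discrete dislocation lines to dislocation fields in a three-dimensional, geometrically nonlinear model of rate-independent elasto-plasticity with hardening. The deformation gradient splits multiplicatively, the elastic energy is polyconvex, and the dislocations interact through their stress fields. As the Burgers vectors and the core radius tend to zero, the discrete evolutions converge along a subsequence to an energetic solution of a local field model, in which the only derivative of the plastic distortion that appears is its curl. Conversely, every such solution is a limit of discrete evolutions. The main step is to show that strong compactness of the plastic distortion, which the energy does not provide, propagates in time.
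\end{abstract}

\maketitle

\section{Introduction}

A metal crystal flows because dislocation lines sweep through it. There are far too many lines to follow individually, so a macroscopic theory has to replace them by fields. The \emph{dislocation homogenisation problem}, as posed by Rindler~\cite{Rindler26}, asks for such a field theory to be obtained from the motion of individual lines by a rigorous limit. It is posed at \emph{large strain}, where the deformation gradient splits as $\nabla y=EP$ into an elastic and a plastic distortion.

Bonicatto, Rindler and Turnbull~\cite{BRT} solved the small-strain case, for a model in which the distortion generated by the dislocations is subtracted from the elastic energy. At large strain, Hudson and Rindler~\cite{HR} formulated a model for discrete lines, and Rindler~\cite{Rindler25} proved that it has solutions. In that work the Burgers vectors are fixed and the slip is convolved with a fixed kernel, which makes $P$ compact. Other passages from discrete to continuous defects concern energies~\cite{GLP,FG}, planar evolutions in linear elasticity~\cite{MPS}, or planar large-strain kinematics~\cite{RC,RSC}. On the field side, Mielke and M\"uller~\cite{MM06} showed that a bound on $\curl P$ suffices for time-incremental problems, whereas the time-continuous theory of Mainik and Mielke~\cite{MM09} penalises all of $\nabla P$. We know of no earlier homogenisation theorem for dislocation-driven evolutions at large strain.

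This article proves such a theorem, for a model of Hudson--Rindler type. The elastic energy is not linearised, the stress field of the dislocations is retained, and the Small-Distortion Hypothesis of~\cite{Rindler26} is not imposed. Dislocations and slip surfaces are integral currents of weight $1/n$, with no separation assumption. The only regularisation length is a core radius $\rho_n$, which may be any sequence with $1/n\ll\rho_n\ll1$. In particular, the cores may be much thinner than the typical distance $n^{-1/2}$ between lines, and no regularisation is left in the limit.

We use \emph{energetic solutions} (see~\cite{MR}), defined in Section~\ref{s:Sol}. The results are as follows:
\begin{itemize}
\item \textit{Existence of Discrete Evolutions (Theorem~\ref{tm:Discrete}):} The time-incremental problems for discrete dislocations are solvable. Their solutions are approximate energetic solutions, with an error of the order of the time step, uniformly in $n$.
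\item \textit{Homogenisation (Theorem~\ref{tm:Hom}):} Discrete solutions with vanishing errors and strongly convergent initial slips converge, along a subsequence, to a field energetic solution. The plastic distortions converge strongly at every time, and the energy and the dissipation converge as well.
\item \textit{Existence of Field Solutions (Theorem~\ref{tm:Field}):} Every stable field datum is the initial value of a field energetic solution on the whole time interval.
\item \textit{Recovery (Theorem~\ref{tm:Rec}):} Every field energetic solution is a limit of discrete solutions with vanishing errors.
\end{itemize}

The difficulty is that the energy controls only $\curl P_n$, so $P_n$ may oscillate like a gradient. The usual way to pass to the limit in the stability condition is a mutual recovery sequence~\cite{MRS}. In the linear theory one adds the same increment of slip to each $P_n$ and lets the displacement absorb the oscillation. At large strain this changes the energy and may destroy the invertibility of $P_n$. We show instead that oscillations never form. First, a bi-Lipschitz relabelling shows that the minimal elastic energy does not see them (Corollary~\ref{cr:I}). Second, every sequence of fields that oscillates like a gradient can be realised by discrete dislocations at optimal cost (Proposition~\ref{pp:Connect}). These facts allow us to compare the evolution, on an arbitrary measurable set, with one that carries its old oscillations along. The outcome is a Gronwall inequality for the defect of the hardening energy at almost every point of the body, in which the accumulated slip at that point plays the role of time (Lemma~\ref{lm:Step}). The principle of propagating compactness by an inequality for a defect is familiar from viscous problems~\cite{FD,Lions}. Here there is no viscosity, and the deformation has no regularity in time.

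The model has the following restrictions. A hardening energy confines the slip to a bounded convex set, which need not be small. As in~\cite{BRT}, climb is penalised but not forbidden. The dissipation contains a hardening term, with an arbitrarily small coefficient $\kappa>0$; without it our result is conditional (Remark~\ref{rm:kappa}). Finally, Theorem~\ref{tm:Hom} applies to exact discrete solutions, but for fixed $n$ we construct only time-incremental ones.

\section{General Assumptions}\label{s:Ass}

\begin{enumerate}
\item[\textbf{A1.}] \textbf{Basic Assumptions:}
\begin{enumerate}[label=(A1-\roman*)]
\item The \textbf{reference configuration} $\Omega\subset\R^3$ is a bounded Lipschitz domain such that $\R^3\setminus\overline\Omega$ is connected. It is clamped on a non-empty, relatively open set $\Gamma\subset\partial\Omega$. The time interval is $[0,T]$.
\item The \textbf{Burgers vectors} $b_1,\dots,b_m$ are the columns of $\bb\in\R^{3\times m}$. We set $X:=\R^{m\times3}$, write $A^i$ for the rows of $A\in X$, and define
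\[ P(A):=\Id+\bb A=\Id+\sum_{i=1}^m b_i\otimes A^i. \]
\item The \textbf{slip range} $U\subset X$ is bounded, open and convex, with $0\in U$ and $\det P>0$ on $K:=\overline U$.
\item The \textbf{core radii} $\rho_n>0$ satisfy $\rho_n\to0$ and $n\rho_n\to\infty$.
\end{enumerate}
\item[\textbf{A2.}] \textbf{Energetic Assumptions:}
\begin{enumerate}[label=(A2-\roman*)]
\item The \textbf{elastic energy density} is $W(E)=\widetilde W(E,\cof E,\det E)$, with $\widetilde W$ convex, lower semicontinuous and $[0,\infty]$-valued. It is finite and continuous on $\mathrm{GL}^+(3)$ and infinite elsewhere, and $W(E)\ge C^{-1}|E|^p-C$ for some $p>3$. For every compact $\mathcal N\subset\mathrm{GL}^+(3)$ there is $C_{\mathcal N}$ with
\begin{equation}\label{Control}
W(EN)\le C_{\mathcal N}(1+W(E))\qquad\text{for }E\in\R^{3\times3},\ N\in\mathcal N.
\end{equation}
\item The \textbf{line tensions} $\psi^i$ and the \textbf{dissipation potentials} $\phi^i$, $R^i$ are norms on $\R^3$, and $R^i$ is $\mathrm C^2$ away from $0$. We set $\psi(A):=\sum_i\psi^i(A^i)$, and define $\phi$ and $R$ likewise. We also fix $\tau\ge0$ and $\kappa\in(0,1)$.
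\item The \textbf{external loading} is $f\in\mathrm C^1([0,T];\mathrm C(\overline\Omega;\R^3)^*)$, which covers body forces and tractions.
\item The \textbf{hardening energy density} $H\in\mathrm C^3(U)$ satisfies $H\ge H(0)=0$, $D^2H\ge c_H>0$, and $H(A)\to\infty$ as $A\to\partial U$. We set $H:=\infty$ outside $U$.
\end{enumerate}
\end{enumerate}

Frame-indifferent densities such as $W(E)=|E|^p+(\det E)^{-1}$ are admissible. For any $L>1$, an admissible slip range is $\{|A|<L,\ \operatorname{sym}P(A)>L^{-1}\Id\}$; so is a convex neighbourhood of an arbitrarily long segment of simple shears through $0$. One further condition, \eqref{A3}, is introduced in Section~\ref{s:Diss}; it is void if $\tau=0$. The letter $C$ denotes constants that may change between occurrences and never depend on $n$.

\section{Dislocations and Slip Surfaces}

\subsection{Currents and Cores}
All measures on $\R^3$ are finite and compactly supported. Functions on $\Omega$ are extended by zero and regarded as measures. Using the Hodge star, we identify a normal $2$-current with an $\R^3$-valued measure whose curl is a measure, so that $\partial=\curl$. The current is integral if it equals $k\nu\,\mathcal H^2|_M$, with $M$ rectifiable, $\nu$ a unit normal and $k$ integer-valued. See~\cite{Federer,AFP} for background. Operators act on $X$-valued measures row by row. Such a measure is \textbf{$n$-discrete} if each row is $1/n$ times an integral current. We write $\M(\mu):=|\mu|(\R^3)$ and
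\[ \M_\phi(\mu):=\int\phi\Big(\frac{\mathrm d\mu}{\mathrm d|\mu|}\Big)\dd|\mu|, \]
and similarly for other norms. These functionals are weakly$^*$ lower semicontinuous.

Let $\eta\ge0$ be a smooth radial mollifier supported in the unit ball, with rescalings $\eta_\rho$. Set
\[ k_\rho(x):=\frac{x}{4\pi|x|^3}\Big(1-\int_{B_{|x|}}\eta_\rho\Big),\qquad \Kc_\rho\mu(x):=\int\mathrm d\mu(x')\times k_\rho(x-x'). \]
Then $k_\rho$ is supported in $\overline B_\rho$, $\|k_\rho\|_{\mathrm L^1}\le\rho$ and $\operatorname{div}k_\rho=\delta_0-\eta_\rho$. Write $k_\rho*\mu:=\sum_j(k_\rho)_j*\mu_j$. Expanding the double cross product gives, for a normal current $\mu$,
\begin{equation}\label{Homotopy}
\mu=\eta_\rho*\mu+\Kc_\rho\partial\mu+D(k_\rho*\mu),\qquad\text{and hence}\qquad \curl\Kc_\rho\partial\mu=\partial\mu-\eta_\rho*\partial\mu.
\end{equation}

\subsection{Slip States}

\begin{definition}
An \textbf{$n$-discrete slip state} is a pair $z=(\Sigma,\zeta)$ with the following properties. The measure $\Sigma$ is $n$-discrete and supported in $\overline\Omega$. The map $\zeta\in\mathrm{BV}(\R^3;[-\rho_n,\rho_n]^m)$ vanishes outside $\Omega$. The \textbf{slip field}
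\begin{equation}\label{gamma}
\gamma:=\Sigma+D\zeta-\Kc_{\rho_n}\partial\Sigma
\end{equation}
is a function that vanishes outside $\Omega$, and $H(\gamma)\in\mathrm L^1(\Omega)$. These states form the set $\Zc_n$.

A \textbf{field slip state} is a map $\gamma\colon\Omega\to U$ such that $H(\gamma)\in\mathrm L^1(\Omega)$ and $\partial\gamma$ is a measure on $\R^3$. These states form the set $\Zc_\infty$. For them we put $z:=\Sigma:=\gamma$.
\end{definition}

Indices and accents on $z$ are inherited by $\Sigma$, $\zeta$ and $\gamma$. The row $\Sigma^i$ is the surface swept by the dislocations with Burgers vector $b_i/n$, and $\partial\Sigma^i$ is their present position. The \textbf{plastic distortion} is $P(\gamma)$, and the \textbf{core energy} is
\[ \Wc_c(z):=\M_\psi(\partial\Sigma). \]
By \eqref{Homotopy}, a discrete state satisfies
\begin{equation}\label{Consistency}
\curl\gamma=\eta_{\rho_n}*\partial\Sigma,\qquad \curl P(\gamma)=\sum_i b_i\otimes(\eta_{\rho_n}*\partial\Sigma^i).
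\end{equation}
This is the usual regularisation of the cores by mollification, as in~\cite{CGO}.

\begin{remark}\label{rm:zeta}
The map $\zeta$ relabels material points by a distance $O(\rho_n)$ and has no effect on the dislocations. At distance greater than $\rho_n$ from the lines, $\Theta:=\mathrm{id}+\bb\zeta$ satisfies $D\Theta=P(\gamma)-\bb\Sigma$. So $\Theta$ is a lattice chart: its gradient is $P(\gamma)$, and it jumps by lattice vectors across the slip surfaces. Where $\Theta$ is invertible, a continuous map $y$ represents the deformation $y\circ\Theta^{-1}$, which has sharp slip as in~\cite{RC} and gradient $\nabla yP(\gamma)^{-1}$. By \eqref{Homotopy}, thickening the slip by convolution, as in~\cite{HR,Rindler25}, amounts to prescribing $\zeta=k_{\rho_n}*(-\Sigma)$. We leave $\zeta$ free.
\end{remark}

A sequence $z_n\in\Zc_n$ is \textbf{bounded} if $\sup_n(\M(\Sigma_n)+\M(\partial\Sigma_n))<\infty$. In this case \eqref{gamma} gives
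\begin{equation}\label{Bounded}
\sup_n\M(D\zeta_n)<\infty,\qquad \M(\gamma_n-\Sigma_n-D\zeta_n)\to0,\qquad \gamma_n-\Sigma_n\wk0.
\end{equation}
A bounded sequence \textbf{converges strongly} to $\gamma\in\Zc_\infty$ if $\gamma_n\to\gamma$ and $H(\gamma_n)\to H(\gamma)$ in $\mathrm L^1$. Every statement about sequences indexed by $n$ applies equally along subsequences.

\subsection{Compatible Convergence and Truncation}

A bounded sequence $(\gamma_n)$ in $\mathrm L^\infty(\Omega;X)$ \textbf{converges compatibly} to $\gamma$ if there are uniformly Lipschitz maps $u_n\colon\R^3\to\R^m$ with
\[ \|u_n\|_\infty\to0,\qquad \|\gamma_n-\gamma-\nabla u_n\|_{\mathrm L^1(\Omega)}\to0. \]
This implies $\gamma_n\wk\gamma$. It is preserved by sums and by bounded perturbations that vanish in $\mathrm L^1$.

\begin{lemma}\label{lm:Compatible}
\begin{enumerate}[label=\upshape(\roman*)]
\item If $\gamma_n\wk\gamma$ in $\mathrm L^\infty$ and $\sup_n\M(\partial\gamma_n)<\infty$, then $\gamma_n\to\gamma$ compatibly.
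\item If $\gamma_n\to\gamma$ compatibly and $\lambda\in\mathrm L^\infty(\Omega)$, then $\lambda\gamma_n\to\lambda\gamma$ compatibly.
\item Let $Z_n,Z\in\mathrm L^p(\Omega;\R^{3\times3})$ and suppose that $Z_n-Z-\nabla v_n\to0$ in $\mathrm L^p$, where $v_n\rightharpoonup0$ in $\mathrm W^{1,p}$. Then $\det Z_n\rightharpoonup\det Z$ in $\mathrm L^{p/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Set $\pi_n:=\gamma_n-\gamma$ and choose $r_n\to0$ so slowly that $\eta_{r_n}*\pi_n\to0$ in $\mathrm L^1$. The maps $u_n:=k_{r_n}*\pi_n$ tend to $0$ uniformly, and $\pi_n-\nabla u_n\to0$ in $\mathrm L^1(\R^3)$ by \eqref{Homotopy}. By Theorem~\ref{tm:Muller}, applied with a ball, we can make the $u_n$ uniformly Lipschitz by changing them on sets of vanishing measure. Being uniformly Lipschitz, the new maps still tend to $0$ uniformly, and they have the required property.

(ii) Take uniformly bounded $\lambda_n\in\mathrm C_c^\infty(\Omega)$ converging to $\lambda$ in $\mathrm L^1$ so slowly that $\|\nabla\lambda_n\|_\infty\|u_n\|_\infty\to0$, and use the maps $\lambda_nu_n$.

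(iii) We have $\det(Z+\nabla v_n)=\det Z+\cof Z:\nabla v_n+Z:\cof\nabla v_n+\det\nabla v_n$, and the minors of $\nabla v_n$ tend weakly to $0$ (see~\cite{Ball}).
\end{proof}

We need two truncation results. The first removes the large part of an oscillation. It is a local form of the Lipschitz truncation of Acerbi and Fusco~\cite{AF}.

\begin{lemma}\label{lm:Lip}
Let $\pi_n\to0$ compatibly, with $|\pi_n|\le\operatorname{diam}K$ and $|\pi_n|^2\wk\nu$ in $\mathrm L^\infty$, and let $\delta>0$. Then there are $\pi_n'\to0$ compatibly such that $|\pi_n'|\le\delta$ and
\[ \limsup_{n\to\infty}\int_\Omega\theta\,|\pi_n-\pi_n'|\dd x\le C_\delta\int_\Omega\theta\nu\dd x\qquad\text{for }0\le\theta\in\mathrm L^1(\Omega), \]
where $C_\delta$ depends only on $\delta$ and $K$.
\end{lemma}

\begin{proof}
Take $u_n$ as in the definition, and $r_n\to0$ with $\|u_n\|_\infty/r_n\to0$. Let $M_n(x)$ be the supremum of the averages of $|\nabla u_n|$ over $B_r(x)$ for $r\le2r_n$. For $|x-x'|\le r_n$ we have the standard estimate
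\[ |u_n(x)-u_n(x')|\le C|x-x'|(M_n(x)+M_n(x')). \]
For $|x-x'|>r_n$ the difference quotient is at most $2\|u_n\|_\infty/r_n$. Hence, for a fixed $c>0$ and all large $n$, the map $u_n$ is $(\delta/2)$-Lipschitz on $\{M_n\le c\delta\}$. Extend it from this set by Kirszbraun's theorem, project its values onto the ball of radius $\|u_n\|_\infty$, and let $\pi_n'$ be the gradient of the result. Then $|\pi_n'|\le\delta$ and
\[ |\pi_n-\pi_n'|\le|\pi_n-\nabla u_n|+(\operatorname{diam}K+\delta)\mathbf 1_{\{M_n>c\delta\}}. \]
For balls $B\Subset B'\subset\Omega$, the $\mathrm L^2$ maximal inequality yields
\[ \limsup_n|B\cap\{M_n>c\delta\}|\le C_\delta\lim_n\int_{B'}|\nabla u_n|^2\dd x=C_\delta\int_{B'}\nu\dd x. \]
So every weak$^*$ cluster point of $|\pi_n-\pi_n'|$ is at most $C_\delta\nu$ almost everywhere.
\end{proof}

The second result turns an oscillation into an exact gradient while nearly respecting the slip range.

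\begin{lemma}\label{lm:Trunc}
Let $\gamma_n\to\gamma$ compatibly, with values in $K$, and let $\eps>0$. There is $\delta\in(0,\eps)$ such that, for every $\xi\in\mathrm C(\overline\Omega;K)$ with $\|\xi-\gamma\|_{\mathrm L^1}\le\delta$, we can find:
\begin{enumerate}[label=\upshape(\roman*)]
\item finitely many disjoint open cubes $Q\subset\Omega$ of diameter at most $\eps$, covering $\Omega$ up to measure $\eps$, and $A_Q\in K$ with $|\xi-A_Q|\le\eps$ on $Q$;
\item for all large $n$, a Lipschitz map $v_n\colon\R^3\to\R^m$ that vanishes outside the cubes and satisfies
\[ \dist(A_Q+\nabla v_n,K)\le\eps\ \text{ a.e.\ in each }Q,\qquad \|\gamma_n-\xi-\nabla v_n\|_{\mathrm L^1(\Omega)}\le C\eps. \]
\end{enumerate}
Here $C$ depends only on $\Omega$ and $K$.
\end{lemma}

\begin{proof}
Take $u_n$ as in the definition, with Lipschitz constants at most $L$, and let $Q_1$ be the unit cube. We claim that there is $\delta_0>0$ with the following property. If $A\in K$ and $u$ is $L$-Lipschitz on $Q_1$ with $\|u\|_\infty\le\delta_0$ and $\int_{Q_1}\dist(A+\nabla u,K)\le\delta_0$, then some $v\in\mathrm W^{1,\infty}_0(Q_1;\R^m)$ satisfies $\dist(A+\nabla v,K)\le\eps$ a.e.\ and $\|\nabla u-\nabla v\|_{\mathrm L^1}\le\eps$.

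Otherwise there are counterexamples $(A_j,\tilde u_j)$ for $\delta_0=1/j$. Take $\chi_j\in\mathrm C_c^\infty(Q_1;[0,1])$ with $\chi_j\to1$ in $\mathrm L^1(Q_1)$ and $\|\nabla\chi_j\|_\infty\|\tilde u_j\|_\infty\to0$. Since $K$ is convex, $\int_{\R^3}\dist(A_j+\nabla(\chi_j\tilde u_j),K)\to0$. Theorem~\ref{tm:Muller} provides uniformly Lipschitz maps $w_j$, equal to $\chi_j\tilde u_j$ outside sets of vanishing measure, with $\|\dist(A_j+\nabla w_j,K)\|_\infty\to0$. Then $w_j\to0$ uniformly and $\nabla w_j-\nabla\tilde u_j\to0$ in $\mathrm L^1(Q_1)$. Cutting off $w_j$ in the same way produces an admissible $v$ for large $j$. This contradiction proves the claim.

Choose $\delta<\eps$ with $3\delta\le\eps\delta_0$. Given $\xi$, take the cubes of a fine grid that lie in $\Omega$, and let $A_Q$ be the value of $\xi$ at the centre of $Q$. If the grid is fine enough, then (i) holds and, for large $n$,
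\[ \sum_Q\int_Q\dist(A_Q+\nabla u_n,K)\dd x\le\sum_Q\int_Q|A_Q-\gamma|+|\gamma_n-\gamma-\nabla u_n|\dd x\le3\delta. \]
So the cubes on which the average of this distance exceeds $\delta_0$ have total measure at most $\eps$. On these we set $v_n:=0$. Since $u_n\to0$ uniformly, the rescaled claim applies on all other cubes for large $n$, and defines $v_n$ there.
\end{proof}

\subsection{Approximation Results}

\begin{lemma}\label{lm:Smooth}
For $\gamma\in\Zc_\infty$ and $\delta>0$ there is $\xi\in\mathrm C_c^\infty(\Omega;K)$ with $\|\xi-\gamma\|_{\mathrm L^1}\le\delta$ and $\M_\psi(\partial\xi)\le\M_\psi(\partial\gamma)+\delta$.
\end{lemma}

\begin{proof}
As $\Omega$ is Lipschitz, some smooth compactly supported vector field points uniformly outwards along $\partial\Omega$. Its flow satisfies $\Psi_s^{-1}(\overline\Omega)\subset\Omega$ for small $s>0$. The pull-back $(\gamma\circ\Psi_s)\nabla\Psi_s$ has compact support in $\Omega$ and tends to $\gamma$ in $\mathrm L^1$ as $s\to0$. It takes values in $(1+Cs)K$, because $0\in U$. Its curl is the push-forward of the $1$-currents $\partial\gamma$ under $\Psi_s^{-1}$, and so has $\psi$-mass at most $(1+Cs)\M_\psi(\partial\gamma)$. Divide by $1+Cs$ and mollify.
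\end{proof}

Strict approximations of dislocation fields by lines can be found in~\cite{FG,BRT}. To stay within the slip range, we need the associated distortions to converge \emph{uniformly} as well.

\begin{lemma}\label{lm:Quant}
For $\xi\in\mathrm C_c^\infty(\Omega;X)$ there are $n$-discrete measures $S_n$ and bounded functions $g_n$, all supported in one compact subset of $\Omega$, such that
\[ \curl g_n=\eta_{\rho_n}*\partial S_n,\qquad\|g_n-\xi\|_\infty\to0,\qquad\limsup_n\M_\psi(\partial S_n)\le\M_\psi(\partial\xi). \]
\end{lemma}

\begin{proof}
We treat one row at a time and work in a small compact neighbourhood of $\operatorname{supp}\xi$. By a diagonal argument, it suffices to prove both limit relations up to an error $4\eps$.

By the strong approximation theorem~\cite[4.2.24]{Federer}, there are real polyhedral chains $S^l\wk\xi$, supported near $\operatorname{supp}\xi$, with $\M(S^l)\to\M(\xi)$ and $\M(\partial S^l)\to\M(\partial\xi)$. We may take their coefficients rational. Reshetnyak's continuity theorem gives $\M_\psi(\partial S^l)\to\M_\psi(\partial\xi)$. Choose a small cube $Q$ centred at $0$ whose base is not parallel to any edge of any $\partial S^l$, and such that $\omega:=\mathbf 1_Q/|Q|$ satisfies $\|\omega*\xi-\xi\|_\infty<\eps$. Since $|S^l|\wk|\xi|$ and $|\xi|$ does not charge boundaries of cubes, $\omega*S^l(x_l)\to\omega*\xi(x)$ whenever $x_l\to x$. We may therefore fix $S:=S^l$ with
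\[ \|\omega*S-\xi\|_\infty\le\eps,\qquad\M_\psi(\partial S)\le\M_\psi(\partial\xi)+\eps. \]

Let $q\in\N$ be such that $qS$ is integral. Choose integers $J_n\to\infty$ with $J_n/(n\rho_n)\to0$, and put $I_n:=\lfloor(n/(qJ_n))^{1/2}\rfloor$, so that $I_n\to\infty$. Divide $Q$ into $J_n$ equal layers parallel to its base, and each layer into $I_n\times I_n$ equal boxes. Let $S_n$ be $q/n$ times the sum of the translates of $S$ by the centres of the boxes. Then $S_n$ is $n$-discrete, $S_n\wk\omega*S$ and $\M_\psi(\partial S_n)\le\M_\psi(\partial S)$. The edges of $\partial S$ are transversal to the layers, so at most $C(1+r^2I_n^2)$ translates of $\partial S$ from each layer meet a given ball of radius $r$. Hence
\begin{equation}\label{Density}
|\partial S_n|(B_r(x))\le C(J_nr/n+r^3),
\end{equation}
with $C$ depending on $S$ and $Q$.

For a small $r_0>0$ and $\rho_n<r_0$, define
\[ g_n:=\eta_{r_0}*S_n+(\Kc_{r_0}-\Kc_{\rho_n})\partial S_n. \]
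By \eqref{Homotopy}, $\curl g_n=\eta_{\rho_n}*\partial S_n$. The first term converges uniformly to $\eta_{r_0}*\omega*S$, which is within $2\eps$ of $\xi$ if $r_0$ is small. The kernel of the second term vanishes outside $B_{r_0}$ and is bounded by $C\max\{|x|,\rho_n\}^{-2}$. Summing \eqref{Density} over dyadic radii, we bound this term by $C(J_n/(n\rho_n)+r_0)$. It remains to choose $r_0$ with $Cr_0\le\eps$.
\end{proof}

The next lemma rounds a real surface to an integral one. The argument is the classical one for codimension one; compare~\cite[5.10]{Federer74}.

\begin{lemma}\label{lm:Round}
Let $\mu$ be an $X$-valued measure supported in $\overline\Omega$, with $\partial\mu=\partial S$ for some $n$-discrete $S$. Then there is $w\in\mathrm{BV}(\R^3;[-1/n,1/n]^m)$, vanishing outside $\Omega$, such that $\mu+Dw$ is $n$-discrete and $\M_\phi(\mu+Dw)\le\M_\phi(\mu)$.
\end{lemma}

\begin{proof}
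We may assume that $m=n=1$. Write $S=k\nu\,\mathcal H^2|_M$ and $\mu-S=Du$, where $u\in\mathrm{BV}(\R^3)$ has compact support. For a.e.\ $c\in(0,1)$, the coarea formula shows that $u_c:=\lfloor u+c\rfloor$ lies in $\mathrm{BV}$, and so $S_c:=S+Du_c$ is an integral current.

On $\R^3\setminus M$, the anisotropic coarea formula shows that the average over $c$ of the $\phi$-mass of $S_c$ is at most that of $\mu$. On $M$, the multiplicity of $S_c$ is $k+\lfloor u^++c\rfloor-\lfloor u^-+c\rfloor$, where $u^\pm$ are the traces of $u$. As a function of $c$ it takes at most two consecutive integer values, so it does not change sign. Its mean is $k+u^+-u^-$, the multiplicity of $\mu$. Thus $\int_0^1\M_\phi(S_c)\dd c\le\M_\phi(\mu)$. Choose $c$ with $\M_\phi(S_c)\le\M_\phi(\mu)$ and set $w:=u_c-u$.

On the connected set $\R^3\setminus\overline\Omega$, the derivative $Du=-S$ consists of integer jumps. By the chain rule, $e^{2\pi\mathrm iu}$ is constant there, and hence equal to $1$. So $u$ is an integer and $w=0$ outside $\Omega$.
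\end{proof}

\subsection{A Connectivity Theorem}
The following result takes the place of the connectivity and approximation theorems of~\cite[Section~3]{BRT}. It moves the dislocations to an optimal position while preserving a prescribed oscillation of the slip field.

\begin{proposition}\label{pp:Connect}
Let $\gamma\in\Zc_\infty$ and let $\xi_n\to\gamma$ compatibly, with $H(\xi_n)\in\mathrm L^1(\Omega)$. Let $\Sigma_n$ be $n$-discrete and supported in $\overline\Omega$. Let $\zeta_n\in\mathrm{BV}(\R^3;[-\rho_n,\rho_n]^m)$ vanish outside $\Omega$, with $\sup_n\M(D\zeta_n)<\infty$. Then there are $\hat z_n\in\Zc_n$ such that
\begin{enumerate}[label=\upshape(\roman*)]
\item $\hat\gamma_n-\xi_n\to0$ and $(H(\hat\gamma_n)-H(\xi_n))^+\to0$ in $\mathrm L^1$;
\item $\limsup_n\Wc_c(\hat z_n)\le\Wc_c(\gamma)$;
\item $\M_\phi(\hat\Sigma_n-\Sigma_n)\le\M_\phi(\xi_n-\Sigma_n-D\zeta_n)+o(1)$.
\end{enumerate}
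\end{proposition}

\begin{proof}
Fix $s\in(0,1)$, and let $L_s\ge1$ be a Lipschitz constant for $H$ on $(1-s/4)K$. Choose $\eps\le s/L_s$ so small that the closed $2\eps$-neighbourhood of $K$ lies in $(1+s/2)K$. Take $\delta$ from Lemma~\ref{lm:Trunc} applied to $(\xi_n)$, then $\xi$ from Lemma~\ref{lm:Smooth}, and then $v_n$ from Lemma~\ref{lm:Trunc}. Apply Lemma~\ref{lm:Quant} to $(1-s)\xi$ and set
\[ \hat\gamma_n:=g_n+(1-s)\nabla v_n. \]
For large $n$, this map takes values in $(1-s/4)K$ and satisfies $\|\hat\gamma_n-(1-s)\xi_n\|_{\mathrm L^1}\le C\eps$. Since $H((1-s)\xi_n)\le H(\xi_n)$, both functions in (i) have $\mathrm L^1$-norm at most $Cs$. Moreover, $\M_\psi(\partial S_n)\le\Wc_c(\gamma)+2s$, and $\Kc_{\rho_n}\partial S_n$ is supported in $\Omega$. Letting $s\to0$ slowly with $n$, we obtain $\hat\gamma_n$ and $S_n$ that retain this support property and satisfy (i), together with
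\[ \curl\hat\gamma_n=\eta_{\rho_n}*\partial S_n,\qquad\limsup_n\M_\psi(\partial S_n)\le\Wc_c(\gamma). \]

Now put $a_n:=1-1/(n\rho_n)$, which tends to $1$, and
\[ \mu_n:=\hat\gamma_n+\Kc_{\rho_n}\partial S_n-\Sigma_n-a_nD\zeta_n. \]
This measure is supported in $\overline\Omega$ and differs from $\xi_n-\Sigma_n-D\zeta_n$ by $o(1)$ in mass. By \eqref{Homotopy}, $\partial\mu_n=\partial(S_n-\Sigma_n)$. Take $w_n$ from Lemma~\ref{lm:Round} and define
\[ \hat\Sigma_n:=\Sigma_n+\mu_n+Dw_n,\qquad\hat\zeta_n:=a_n\zeta_n-w_n. \]
Then $\hat\Sigma_n$ is $n$-discrete, $\partial\hat\Sigma_n=\partial S_n$, and $|\hat\zeta_n^i|\le a_n\rho_n+1/n=\rho_n$. The slip field \eqref{gamma} of this pair is $\hat\gamma_n$. Properties (ii) and (iii) follow.
\end{proof}

\section{Deformation, Distortion, and State Spaces}

\subsection{The Elastic Energy}
The \textbf{admissible deformations} form the set
\[ \Yc:=\Big\{y\in\mathrm W^{1,p}(\Omega;\R^3):\ y=\mathrm{id}\text{ on }\Gamma,\ \int_\Omega\det\nabla y\dd x\le|y(\overline\Omega)|\Big\}. \]
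The last condition excludes interpenetration, and $\Yc$ is weakly sequentially closed~\cite{CN}. For $y\in\Yc$ and measurable $\gamma\colon\Omega\to K$, the \textbf{elastic energy} is
\[ \Wc_e(y,\gamma):=\int_\Omega W(\nabla yP(\gamma)^{-1})\det P(\gamma)\dd x. \]
The determinant is the volume element of the lattice; see Remark~\ref{rm:zeta} and~\cite[Remark~2.2]{Rindler26}. We have $\Wc_e(\mathrm{id},\gamma)\le C$ and $\Wc_e(y,\gamma)\ge C^{-1}\|y\|^p_{\mathrm W^{1,p}}-C$. The following lower semicontinuity argument goes back to~\cite{MM06}.

\begin{lemma}\label{lm:ELSC}
Let $\gamma_n\to\gamma$ compatibly, with values in $K$, and let $y_n\rightharpoonup y$ in $\mathrm W^{1,p}$. Then $\Wc_e(y,\gamma)\le\liminf_n\Wc_e(y_n,\gamma_n)$.
\end{lemma}

\begin{proof}
With $\adj P:=(\cof P)^{\mathsf T}$ we have
\[ W(FP^{-1})\det P=\det P\;\widetilde W\Big(\frac{F\adj P}{\det P},\frac{(\cof F)P^{\mathsf T}}{\det P},\frac{\det F}{\det P}\Big). \]
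This is a non-negative, convex and lower semicontinuous function of $\det P\ge C^{-1}$ and the three numerators. Each of their entries is the determinant of three rows taken from $F$ and $P$. For $F=\nabla y_n$ and $P=P(\gamma_n)$, these determinants converge weakly by Lemma~\ref{lm:Compatible}(iii).
\end{proof}

The matching upper bound is a large-strain counterpart of the corrector lemma of~\cite[Section~4]{BRT}, with composition in place of addition.

\begin{lemma}\label{lm:Corrector}
Let $\gamma_n\to\gamma$ compatibly, with values in $K$, and let $y\in\Yc$ with $\Wc_e(y,\gamma)<\infty$. Then there are $y_n\in\Yc$ such that $y_n\to y$ uniformly and $\Wc_e(y_n,\gamma_n)\to\Wc_e(y,\gamma)$.
\end{lemma}

\begin{proof}
Fix a compact convex neighbourhood $K'$ of $K$ on which $\det P>0$. For small $\eps$, apply Lemma~\ref{lm:Trunc} with any admissible $\xi$. Define
\[ \Phi_n(x):=x+P(A_Q)^{-1}\bb\,v_n(x)\quad\text{for }x\in Q, \]
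and $\Phi_n(x):=x$ outside the cubes. On $Q$ we have $\nabla\Phi_n=P(A_Q)^{-1}P(A_Q+\nabla v_n)$. This lies in the compact convex set $\mathcal N_Q:=P(A_Q)^{-1}P(K')\subset\mathrm{GL}^+(3)$, which contains $\Id$. Extend $\Phi_n|_Q$ by the identity to a map $\Phi$ on $\R^3$. By convexity, $\Phi(x)-\Phi(x')\in\mathcal N_Q(x-x')$ for all $x,x'$. So $\Phi$ is bi-Lipschitz, it is onto by invariance of domain, and it maps $Q$ onto $Q$. It follows that $y_n:=y\circ\Phi_n\in\Yc$, and that $|\Phi_n-\mathrm{id}|\le\eps$.

A change of variables gives
\[ \Wc_e(y_n,\gamma_n)=\int_\Omega\frac{W(\nabla y\,N_n)}{\det N_n}\dd x,\qquad N_n:=\big(\nabla\Phi_nP(\gamma_n)^{-1}\big)\circ\Phi_n^{-1}. \]
The values of $N_n$ and of $\nabla\Phi_n$ lie in a compact subset of $\mathrm{GL}^+(3)$ that is independent of $n$ and $\eps$. On $Q$,
\[ \nabla\Phi_nP(\gamma_n)^{-1}-P(A_Q)^{-1}=P(A_Q)^{-1}\bb\,(A_Q+\nabla v_n-\gamma_n)P(\gamma_n)^{-1}. \]
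Hence $\|N_n-P(\gamma)^{-1}\|_{\mathrm L^1}\le C\eps$ for large $n$. Now let $\eps\to0$ slowly with $n$. By \eqref{Control}, the integrands are dominated by $C(1+W(\nabla yP(\gamma)^{-1}))$, and the energies converge by dominated convergence.
\end{proof}

Define the \textbf{minimal elastic energy} by
\[ \Ic(t,\gamma):=\inf_{y\in\Yc}\big(\Wc_e(y,\gamma)-\langle f(t),y\rangle\big). \]
Coercivity and the last two lemmas give:

\begin{corollary}\label{cr:I}
The infimum is attained. If $\gamma_n\to\gamma$ compatibly, with values in $K$, then $\Ic(t,\gamma_n)\to\Ic(t,\gamma)$ for every $t\in[0,T]$.
\end{corollary}

\subsection{State Spaces}
For $n\in\N\cup\{\infty\}$, the \textbf{state space} $\Qc_n$ consists of all $q=(y,z)\in\Yc\times\Zc_n$ with $\Wc_e(y,\gamma)<\infty$. The \textbf{total energy} is
\[ \Ec(t,q):=\Wc_e(y,\gamma)-\langle f(t),y\rangle+\int_\Omega H(\gamma)\dd x+\Wc_c(z). \]
By Young's inequality,
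\begin{equation}\label{Coercive}
\|y\|_{\mathrm W^{1,p}}+\int_\Omega H(\gamma)\dd x+\Wc_c(z)\le\Ec(t,q)+C.
\end{equation}

\section{Dissipation and Energetic Solutions}\label{s:Sol}

\subsection{The Dissipation and a Hardening Condition}\label{s:Diss}
For $A,A'\in K$, set $M(A,A'):=(A'-A)\adj P(A)$. Its rows are the increments of slipped area, measured in the lattice. Since $\adj P$ is Lipschitz and invertible on $K$, we can fix $\Lambda>0$ with
\begin{equation}\label{Lambda}
R(V\adj P(A))\le\big(1+\Lambda R(M(A,A'))\big)\,R(V\adj P(A'))\qquad\text{for }V\in X,\ A,A'\in K.
\end{equation}
Let $G(M):=\Lambda^{-1}\log(1+\Lambda R(M))$ and, for $A,A'\in U$,
\[ d(A,A'):=\tau\,G(M(A,A'))+\kappa\sqrt{|A'-A|^2+(H(A')-H(A))^2}. \]
The \textbf{dissipation distance} between $z,z'\in\Zc_n$, where $n\in\N\cup\{\infty\}$, is
\[ \Dc(z,z'):=\M_\phi(\Sigma'-\Sigma)+\int_\Omega d(\gamma,\gamma')\dd x. \]
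For a process $z(\cdot)$, we let $\Diss(z;[s,t])$ be the supremum of $\sum_k\Dc(z(t_{k-1}),z(t_k))$ over all partitions of $[s,t]$.

\begin{remark}
The first term of $\Dc$ is the weighted area swept by the dislocations. It is the least dissipation, in the sense of~\cite{BRT}, of a slip trajectory that produces the increment $\Sigma'-\Sigma$. For fields, the infinitesimal form of $\Dc$ is the integral of
\[ \phi(\dot\gamma)+\tau\det P\;R(\dot\gamma P^{-1})+\kappa\sqrt{|\dot\gamma|^2+(DH(\gamma):\dot\gamma)^2}. \]
The second term is the lattice dissipation of~\cite{HR}; note that $\dot PP^{-1}=\bb\dot\gamma P^{-1}$. The logarithm in $G$ does not affect this expression and ensures the triangle inequality. The third term stretches the elastic domain along the back stress $DH(\gamma)$, in the manner of the distortional hardening of~\cite{BS}.
\end{remark}

Let $c_0:=\Lambda\operatorname{Lip}(R)^2$ and $c_1:=c_0\max_K|\adj P|^2$. From now on we assume the \textbf{hardening condition}
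\begin{equation}\label{A3}\tag{A3}
(1-\kappa)c_H\ge5c_1\tau.
\end{equation}
That is, the hardening modulus is at least a fixed multiple of the lattice yield stress $\tau$. We also set
\[ J(A,A'):=H(A')-H(A)+d(A,A'). \]

\begin{lemma}\label{lm:J}
\begin{enumerate}[label=\upshape(\roman*)]
\item The functions $d$ and $\Dc$ satisfy the triangle inequality.
\item The functions $G+\frac{c_0}2|\cdot|^2$ and $J(A,\cdot)-2\tau c_1|\cdot|^2$ are convex.
\item For $A,A',A''\in U$,
\begin{align*}
J(A,A'')-J(A,A')&\le2(H(A'')-H(A'))^++C|A''-A'|,\\
|d(A'',A)-d(A',A)|+|d(A,A'')-d(A,A')|&\le2|H(A'')-H(A')|+C|A''-A'|.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\ell(A,A'):=1+\Lambda R(M(A,A'))$. Taking $V=A''-A'$ in \eqref{Lambda} gives $\ell(A,A'')\le\ell(A,A')\ell(A',A'')$, and (i) follows.

The function $s\mapsto\Lambda^{-1}\log(1+\Lambda s)$ is increasing on $[0,\infty)$, with second derivative at least $-\Lambda$. As $R$ is convex, at every $M$ there is $S\in X$ with $G(M')\ge G(M)+S:(M'-M)-\frac{c_0}2|M'-M|^2$ for all $M'$. This proves the first claim in (ii), and shows that $G(M(A,\cdot))+\frac{c_1}2|\cdot|^2$ is convex. Next, $N(V,a):=a+\sqrt{|V|^2+a^2}$ is convex, $1$-Lipschitz in $V$, and non-decreasing and $2$-Lipschitz in $a$. We have
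\[ J(A,A')=(1-\kappa)(H(A')-H(A))+\kappa N\big(A'-A,H(A')-H(A)\big)+\tau G(M(A,A')). \]
The middle term is convex in $A'$, so the second claim in (ii) follows from \eqref{A3}. The same formula gives the first estimate in (iii), and the second is immediate.
\end{proof}

\subsection{Energetic Solutions}
Let $n\in\N\cup\{\infty\}$ and $\eps\ge0$. A state $q\in\Qc_n$ is \textbf{$\eps$-stable} at time $t$ if
\[ \Ec(t,q)\le\Ec(t,\hat q)+\Dc(z,\hat z)+\eps\qquad\text{for all }\hat q\in\Qc_n. \]
It is \textbf{stable} if this holds with $\eps=0$.

\begin{definition}
Let $q=(y,z)\colon[0,T]\to\Qc_n$, with $y$ bounded and Lebesgue measurable as a map into $\mathrm C(\overline\Omega;\R^3)$. We call $q$ an \textbf{approximate energetic solution} with error $\eps$ if the following hold:
\begin{enumerate}
\item[\textbf{(S)}] \textbf{Stability:} For every $t\in[0,T]$, the state $q(t)$ is $\eps$-stable at $t$.
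\item[\textbf{(E)}] \textbf{Energy Inequality:} For all $0\le s<t\le T$,
\[ \Ec(t,q(t))+\Diss(z;[s,t])\le\Ec(s,q(s))-\int_s^t\langle\dot f(\sigma),y(\sigma)\rangle\dd\sigma+\eps. \]
\end{enumerate}
It is an \textbf{energetic solution} if $\eps=0$ and equality holds in \textup{(E)}. We speak of \textbf{$n$-discrete} solutions if $n<\infty$, and of \textbf{field} solutions if $n=\infty$.
\end{definition}

By \eqref{Coercive}, (E) and Gronwall's lemma, an approximate solution with $\eps\le1$ satisfies
\begin{equation}\label{Apriori}
\sup_t\Ec(t,q(t))+\Diss(z;[0,T])\le C\big(1+|\Ec(0,q(0))|\big).
\end{equation}

\subsection{Compactness and Recovery of States}

\begin{lemma}\label{lm:Compact}
Let $q_j\in\Qc_{n(j)}$, where $n(j)\to n\in\N\cup\{\infty\}$ and all $n(j)$ are finite. Suppose that $\Ec(t,q_j)$ and $\M(\Sigma_j)$ are bounded. Then there are $q\in\Qc_n$ and a subsequence along which $y_j\rightharpoonup y$ in $\mathrm W^{1,p}$, $\Sigma_j\wk\Sigma$, and $\gamma_j\to\gamma$ compatibly. Moreover,
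\[ \Ec(t,q)+\Dc(z^0,z)\le\liminf_j\big(\Ec(t,q_j)+\Dc(z_j^0,z_j)\big) \]
if either $n<\infty$ and $z_j^0=z^0\in\Zc_n$, or $n=\infty$ and $z_j^0\in\Zc_{n(j)}$ converges strongly to $z^0$.
\end{lemma}

\begin{proof}
By \eqref{Coercive}, we may assume that $y_j$, $\Sigma_j$, $\zeta_j$ and $\gamma_j$ converge weakly or weakly$^*$. The convergence of $\gamma_j$ is compatible by \eqref{Consistency} and Lemma~\ref{lm:Compatible}(i), and $H(\gamma)\in\mathrm L^1$ by convexity. If $n<\infty$, then $\Sigma$ is $n$-discrete by the Federer--Fleming closure theorem, and \eqref{gamma} passes to the limit. If $n=\infty$, then $\Sigma=\gamma$ by \eqref{Bounded}.

The elastic energy is lower semicontinuous by Lemma~\ref{lm:ELSC}, and so are the two masses. In the remaining term $\int H(\gamma_j)+d(\gamma_j^0,\gamma_j)$, Lemma~\ref{lm:J}(iii) allows us to replace $\gamma_j^0$ by $\gamma^0$. The resulting functional of $\gamma_j$ is convex by Lemma~\ref{lm:J}(ii) and $\mathrm L^1$-lower semicontinuous by Fatou's lemma. Hence it is weakly lower semicontinuous.
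\end{proof}

\begin{lemma}\label{lm:Mutual}
Let $z_n^0\in\Zc_n$ converge strongly to $\gamma^0\in\Zc_\infty$, and let $q=(y,\gamma)\in\Qc_\infty$. Then there are $q_n\in\Qc_n$ such that $z_n\to\gamma$ strongly, $y_n\to y$ uniformly, and
\[ \Ec(t,q_n)\to\Ec(t,q)\ \text{ for all }t,\qquad\limsup_n\Dc(z_n^0,z_n)\le\Dc(\gamma^0,\gamma). \]
If $q$ is stable at $t$, then $q_n$ is $\eps_n$-stable at $t$ for some $\eps_n\to0$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{pp:Connect} to $(\Sigma_n^0,\zeta_n^0)$ and $\xi_n:=\gamma$, and call the result $z_n$. By \eqref{Bounded}, $\limsup_n\M_\phi(\Sigma_n-\Sigma_n^0)\le\M_\phi(\gamma-\gamma^0)$; in particular, $(z_n)$ is bounded. The negative part of $H(\gamma_n)-H(\gamma)$ vanishes in $\mathrm L^1$ by dominated convergence, so $z_n\to\gamma$ strongly. The core energies converge by lower semicontinuity, and the integrals of $d$ converge by Lemma~\ref{lm:J}(iii). Take $y_n$ from Lemma~\ref{lm:Corrector}.

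If the last assertion failed, there would be $c>0$ and, along a subsequence, $\hat q_n\in\Qc_n$ with $\Ec(t,\hat q_n)+\Dc(z_n,\hat z_n)\le\Ec(t,q)-c$. Lemma~\ref{lm:Compact} would then contradict the stability of $q$.
\end{proof}

\section{Statements of Results}

Assumptions A1, A2 and \eqref{A3} are in force. We begin with the discrete evolutions.

\begin{theorem}\label{tm:Discrete}
Let $n,N\in\N$ and $t_k:=kT/N$, and let $q^0\in\Qc_n$ be $\eps$-stable at time $0$. Then one can successively choose minimisers $q^k$ of
\[ q\mapsto\Ec(t_k,q)+\Dc(z^{k-1},z)\quad\text{over }\Qc_n,\qquad k=1,\dots,N. \]
For every such choice, $q(t):=q^{\lfloor Nt/T\rfloor}$ is an approximate $n$-discrete energetic solution with error $\eps+\overline C/N$. The constant $\overline C$ depends only on the data and on an upper bound for $\Ec(0,q^0)$.
\end{theorem}

Our main result is the following. By Theorem~\ref{tm:Discrete}, it applies to time-incremental solutions with any vanishing time steps, and it requires no relation between the time step and $n$.

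\begin{theorem}\label{tm:Hom}
For $n\in\N$, let $q_n=(y_n,z_n)$ be an approximate $n$-discrete energetic solution with error $\eps_n\to0$. Suppose that
\[ \sup_n\big(\Ec(0,q_n(0))+\M(\Sigma_n(0))\big)<\infty,\qquad\gamma_n(0)\to\gamma_0\ \text{ in }\mathrm L^1. \]
Then there are a subsequence and a field energetic solution $q=(y,\gamma)$, with $\gamma(0)=\gamma_0$, such that the following hold for every $t\in[0,T]$:
\begin{enumerate}[label=\upshape(\roman*)]
\item The slip surfaces and the dislocations converge as measures:
\[ \Sigma_n(t)\wk\gamma(t),\qquad\partial\Sigma_n(t)\wk\curl\gamma(t). \]
\item We have $\gamma_n(t)\to\gamma(t)$ and $P(\gamma_n(t))\to P(\gamma(t))$ in $\mathrm L^r(\Omega)$ for all $r<\infty$, and $H(\gamma_n(t))\to H(\gamma(t))$ in $\mathrm L^1(\Omega)$.
\item Along a further subsequence, which may depend on $t$, $y_n(t)\rightharpoonup y(t)$ in $\mathrm W^{1,p}$.
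\item We have $\Ec(t,q_n(t))\to\Ec(t,q(t))$, $\Wc_c(z_n(t))\to\Wc_c(\gamma(t))$, and
\[ \Diss(z_n;[0,t])\to\Diss(\gamma;[0,t]). \]
\end{enumerate}
\end{theorem}

As a consequence, the field model is solvable.

\begin{theorem}\label{tm:Field}
If $q_0\in\Qc_\infty$ is stable at time $0$, then there is a field energetic solution $q$ on $[0,T]$ with $q(0)=q_0$.
\end{theorem}

Finally, the field model has no solutions other than limits of discrete ones.

\begin{theorem}\label{tm:Rec}
Let $q=(y,\gamma)$ be a field energetic solution. Then there are approximate $n$-discrete energetic solutions $q_n$ with errors $\eps_n\to0$ such that conclusions \textup{(i)}, \textup{(ii)} and \textup{(iv)} of Theorem~\ref{tm:Hom} hold for every $t$ along the whole sequence, and $y_n\to y$ in $\mathrm L^1([0,T];\mathrm C(\overline\Omega;\R^3))$.
\end{theorem}

\section{Existence of Discrete Evolutions}

\begin{proof}[Proof of Theorem~\ref{tm:Discrete}]
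Along a minimising sequence for the $k$-th problem, the energy and $\M(\Sigma)$ are bounded. So a minimiser exists by Lemma~\ref{lm:Compact}. It is stable at $t_k$ by the triangle inequality. For any process that equals $q^k$ on $[t_k,t_{k+1})$ and $q^N$ at $T$, we have
\begin{multline}\label{Jumps}
\Ec(t,q(t))+\Diss(z;[s,t])-\Ec(s,q(s))+\int_s^t\langle\dot f,y\rangle\dd\sigma\\
=\sum_{s<t_k\le t}\big(\Ec(t_k,q^k)+\Dc(z^{k-1},z^k)-\Ec(t_k,q^{k-1})\big).
\end{multline}
By minimality, each summand is non-positive. Hence (E) holds without error, and \eqref{Apriori} follows.

In the stability condition at $t\in[t_k,t_{k+1})$, only competitors with $\Ec(t,\hat q)\le\Ec(t,q^k)$ matter. By \eqref{Coercive} and \eqref{Apriori}, their deformations are uniformly bounded. Replacing $t$ by $t_k$ therefore changes the two sides by at most $\overline C/N$ in total, which proves (S).
\end{proof}

\section{Homogenisation of Discrete Evolutions}

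In Sections~\ref{s:Weak}--\ref{s:Proof}, the sequence $(q_n)$ is as in Theorem~\ref{tm:Hom}.

\subsection{The Weak Limit}\label{s:Weak}
By \eqref{Apriori}, the energies, the dissipations and the masses $\M(\Sigma_n(t))$ are uniformly bounded. Helly's selection principle (see~\cite[Appendix~B.5]{MR}) gives a subsequence along which $\Sigma_n(t)$ converges weakly$^*$ for every $t$. By Lemma~\ref{lm:Compact}, \eqref{Bounded} and Lemma~\ref{lm:Compatible}(i), the limit $\gamma(t)$ lies in $\Zc_\infty$, and $\gamma_n(t)\to\gamma(t)$ compatibly. This proves conclusion (i). It also gives
\begin{equation}\label{VarGamma}
\sum_k\|\gamma(t_k)-\gamma(t_{k-1})\|_{\mathrm L^1}\le C\qquad\text{for every partition of }[0,T].
\end{equation}

We select the deformation as in~\cite{DFT}. The maps $y_n(t)$ lie in a fixed compact subset of $\mathrm C(\overline\Omega;\R^3)$. For each $t$, choose a cluster point $y(t)$ of $(y_n(t))$ with
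\[ \langle\dot f(t),y(t)\rangle=\liminf_n\langle\dot f(t),y_n(t)\rangle. \]
The admissible pairs $(t,y(t))$ form a product measurable set, so $y$ can be chosen measurable by Aumann's selection theorem~\cite[Theorem~III.22]{CV}. Then (iii) holds, and Fatou's lemma gives
\begin{equation}\label{Fatou}
\int_s^t\langle\dot f,y\rangle\dd\sigma\le\liminf_n\int_s^t\langle\dot f,y_n\rangle\dd\sigma.
\end{equation}
By (S), $y_n(t)$ attains $\Ic(t,\gamma_n(t))$ up to $\eps_n$. By Lemma~\ref{lm:ELSC} and Corollary~\ref{cr:I}, $y(t)$ attains $\Ic(t,\gamma(t))$. We also record the lower bound
\begin{equation}\label{Lower}
\Ec(t,q_n(t))\ge\Ic(t,\gamma(t))+\Wc_c(\gamma(t))+\int_\Omega H(\gamma_n(t))\dd x-o(1).
\end{equation}

\begin{lemma}\label{lm:Equi}
For every $t$, the sequence $H(\gamma_n(t))$ is equi-integrable.
\end{lemma}

\begin{proof}
We omit $t$ from the states. Fix $s\in(0,1)$, and apply Proposition~\ref{pp:Connect} to $(\Sigma_n,\zeta_n)$ and $\xi_n:=(1-s)\gamma_n$. Test (S) with $\hat z_n$ and a deformation that attains $\Ic(t,\hat\gamma_n)$. By \eqref{Lower}, \eqref{Bounded}, Corollary~\ref{cr:I} and Lemma~\ref{lm:J}(iii), we obtain
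\[ \Ic(t,\gamma)\le\Ic(t,(1-s)\gamma)+\int_\Omega J(\gamma_n,\xi_n)\dd x+Cs+o(1). \]
Since $H(\xi_n)\le H(\gamma_n)$, we have $J(\gamma_n,\xi_n)\le-(1-\kappa)(H(\gamma_n)-H(\xi_n))+Cs$. With $h_s:=\max_{(1-s)K}H$, it follows that
\[ (1-\kappa)\limsup_n\int_\Omega(H(\gamma_n)-h_s)^+\dd x\le\Ic(t,(1-s)\gamma)-\Ic(t,\gamma)+Cs. \]
The right-hand side tends to $0$ with $s$, by Corollary~\ref{cr:I}.
\end{proof}

\subsection{Local Minimality}
Fix $0\le s<t\le T$. We use the superscripts $0$ and $1$ for quantities at times $s$ and $t$, and set
\[ \Delta:=\gamma^1-\gamma^0,\qquad r(s,t):=\int_s^t\langle\dot f(\sigma),y(t)-y(\sigma)\rangle\dd\sigma. \]
The next lemma says that the oscillation at time $t$ is almost optimal on every subset of the body. The elastic energy, the core energy and the currents no longer appear in it.

\begin{lemma}\label{lm:Local}
Let $\xi_n\to\gamma^1$ compatibly, with $H(\xi_n)$ equi-integrable. Then, for every measurable $E\subset\Omega$,
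\begin{multline*}
\limsup_n\int_E\Big[J(\gamma_n^0,\gamma_n^1)+\phi(\Delta)+\tau c_1|\gamma_n^1-\xi_n|^2\\
-J(\gamma_n^0,\xi_n)-\phi(\xi_n-\gamma_n^0)\Big]\dd x\le2r(s,t).
\end{multline*}
\end{lemma}

\begin{proof}
Take $\chi\in\mathrm C_c^\infty(\Omega;[0,1])$ and set
\[ \tilde\xi_n:=\chi\xi_n+(1-\chi)\gamma_n^1,\qquad\tilde\zeta_n:=\chi\zeta_n^0+(1-\chi)\zeta_n^1. \]
Then $\tilde\xi_n\to\gamma^1$ compatibly. Apply Proposition~\ref{pp:Connect} to $\tilde\xi_n$, $\Sigma_n^0$ and $\tilde\zeta_n$. By \eqref{Bounded} and since $\zeta_n^0-\zeta_n^1\to0$ uniformly, the measure $\tilde\xi_n-\Sigma_n^0-D\tilde\zeta_n$ differs from $\chi(\xi_n-\gamma_n^0)+(1-\chi)(\Sigma_n^1-\Sigma_n^0)$ by $o(1)$ in mass. Hence
\begin{equation}\label{Glue1}
\M_\phi(\hat\Sigma_n-\Sigma_n^0)\le\int_\Omega\chi\,\phi(\xi_n-\gamma_n^0)\dd x+\M_\phi\big((1-\chi)(\Sigma_n^1-\Sigma_n^0)\big)+o(1).
\end{equation}

Complete $\hat z_n$ to a state $\hat q_n$ by a deformation that attains $\Ic(s,\hat\gamma_n)$. Combining (E) on $[s,t]$ with (S) at time $s$ gives
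\[ \Ec(t,q_n^1)+\Dc(z_n^0,z_n^1)\le\Ec(s,\hat q_n)+\Dc(z_n^0,\hat z_n)-\int_s^t\langle\dot f,y_n\rangle\dd\sigma+2\eps_n. \]
On the left we use \eqref{Lower}. On the right we use \eqref{Fatou}, Proposition~\ref{pp:Connect}(ii), and
\[ \Ic(s,\hat\gamma_n)\to\Ic(s,\gamma^1)\le\Ic(t,\gamma^1)+\langle f(t)-f(s),y(t)\rangle. \]
The terms $\Ic(t,\gamma^1)$ and $\Wc_c(\gamma^1)$ cancel. By Proposition~\ref{pp:Connect}(i) and Lemma~\ref{lm:J}(iii), we may replace $\hat\gamma_n$ by $\tilde\xi_n$ in $J$. This leaves
\begin{equation}\label{Glue2}
\int_\Omega J(\gamma_n^0,\gamma_n^1)\dd x+\M_\phi(\Sigma_n^1-\Sigma_n^0)\le\int_\Omega J(\gamma_n^0,\tilde\xi_n)\dd x+\M_\phi(\hat\Sigma_n-\Sigma_n^0)+r(s,t)+o(1).
\end{equation}
By Lemma~\ref{lm:J}(ii),
\[ J(\gamma_n^0,\tilde\xi_n)\le\chi J(\gamma_n^0,\xi_n)+(1-\chi)J(\gamma_n^0,\gamma_n^1)-2\tau c_1\chi(1-\chi)|\gamma_n^1-\xi_n|^2. \]
Insert this and \eqref{Glue1} into \eqref{Glue2}, and use $\liminf_n\M_\phi(\chi(\Sigma_n^1-\Sigma_n^0))\ge\int\chi\phi(\Delta)$. We arrive at
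\begin{multline*}
\limsup_n\int_\Omega\chi\Big[J(\gamma_n^0,\gamma_n^1)+\phi(\Delta)+2\tau c_1(1-\chi)|\gamma_n^1-\xi_n|^2\\
-J(\gamma_n^0,\xi_n)-\phi(\xi_n-\gamma_n^0)\Big]\dd x\le r(s,t).
\end{multline*}
All terms in the bracket are equi-integrable, so this extends to measurable $\chi\colon\Omega\to[0,1]$. Take $\chi=\frac12\mathbf 1_E$.
\end{proof}

\subsection{Transport of Oscillations}
We need a competitor $\xi_n$ whose excess cost is linear in $|\Delta|$ and quadratic in the old oscillation. Erasing the oscillation has a cost that is linear in it, while translating it by $\Delta$ may leave $U$. We therefore translate it and contract only its large part, at a rate proportional to $|\Delta|$. For $\delta>0$, let
\[ U_\delta:=\{A\in X:\dist(A,X\setminus U)\ge\delta\}, \]
which is a compact convex subset of $U$.

\begin{lemma}\label{lm:Transport}
Let $A_0,A_1\in U_{3\delta}$, and set $V:=A_1-A_0$ and $\lambda:=\min\{1,|V|/\delta\}$. For $\pi,\pi'\in X$ with $Z:=A_0+\pi\in U$ and $|\pi'|\le\delta$, set
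\[ \xi:=A_1+(1-\lambda)\pi+\lambda\pi'. \]
Then $\xi\in U$, $H(\xi)\le H(Z)+C_\delta|V|$, and
\[ J(Z,\xi)+\phi(\xi-Z)\le J(A_0,A_1)+\phi(V)+L:\pi+C_\delta|V|\big(|\pi|^2+|\pi-\pi'|\big), \]
where $L$ is a bounded Borel function of $(A_0,A_1)$.
\end{lemma}

\begin{proof}
If $V=0$, take $L=0$. Otherwise $\xi=(1-\lambda)Z+\lambda Y$, where $Y:=A_0+V/\lambda+\pi'\in U_\delta$. The first two claims follow by convexity. Also $\xi-Z=V-\lambda(\pi-\pi')$, and so $\phi(\xi-Z)\le\phi(V)+C_\delta|V||\pi-\pi'|$.

Consider $F(\pi):=J(A_0+\pi,A_1+\pi)$ on the ball $|\pi|\le\delta$. We claim that $\|F\|_{\mathrm C^2}\le C_\delta|V|$. Since $H\in\mathrm C^3$, the function $a(\pi):=(H(A_1+\pi)-H(A_0+\pi))/|V|$ is bounded in $\mathrm C^2$ by $C_\delta$, and
\[ F(\pi)=|V|\Big(a(\pi)+\kappa\sqrt{1+a(\pi)^2}\Big)+\frac\tau\Lambda\log\Big(1+\Lambda\sum_iR^i\big(V^i\adj P(A_0+\pi)\big)\Big). \]
By homogeneity, and because $R^i$ is $\mathrm C^2$ away from $0$, the $i$-th summand has $\mathrm C^2$-norm at most $C|V^i|$. This proves the claim. Set $L:=DF(0)$.

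If $|\pi|\le\delta$, then $\xi$ and $A_1+\pi$ lie in $U_{2\delta}$ and differ by $\lambda(\pi'-\pi)$. By Lemma~\ref{lm:J}(iii), $J(Z,\xi)\le F(\pi)+C_\delta|V||\pi-\pi'|$, and we conclude by Taylor's theorem. If $|\pi|>\delta$, we compare $J(Z,\xi)$ with $J(Z,Z)=0$ by Lemma~\ref{lm:J}(iii), and find $J(Z,\xi)\le C_\delta|V|$. Since also $|F(0)|+|L:\pi|\le C_\delta|V|$, all these terms are absorbed by $C_\delta|V||\pi|^2$.
\end{proof}

Suppose that $H(\gamma_n(t))$ converges weakly in $\mathrm L^1$ to $h(t)$, and that $|\gamma_n(t)-\gamma(t)|^2\wk\nu(t)$. By Lemma~\ref{lm:Equi}, this can be arranged at countably many times by passing to a subsequence. The \textbf{defect} at time $t$ is
\[ e(t):=h(t)-H(\gamma(t))\in\mathrm L^1(\Omega). \]
Passing to the limit in the uniform convexity inequality for $H$ on the sets $\{\gamma(t)\in U_\delta\}$ gives
\begin{equation}\label{Defect}
0\le\tfrac12c_H\,\nu(t)\le e(t).
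\end{equation}

\begin{lemma}\label{lm:Step}
Suppose that the defects $e^0$ and $e^1$ at times $s<t$ are defined. For $\delta>0$, let $\Omega':=\{x\in\Omega:\gamma^0(x),\gamma^1(x)\in U_{3\delta}\}$. Then
\[ \int_{\Omega'}\big[(1-\kappa)(e^1-e^0)-C_\delta|\Delta|e^0\big]^+\dd x\le2r(s,t), \]
where $C_\delta$ does not depend on $s$ or $t$.
\end{lemma}

\begin{proof}
Set $\pi_n:=\gamma_n^0-\gamma^0$, take $\pi_n'$ from Lemma~\ref{lm:Lip}, and put
\[ \lambda:=\min\{1,|\Delta|/\delta\},\qquad\xi_n:=\gamma^1+\mathbf 1_{\Omega'}\big((1-\lambda)\pi_n+\lambda\pi_n'\big). \]
By Lemma~\ref{lm:Compatible}(ii), $\xi_n\to\gamma^1$ compatibly. By Lemmas~\ref{lm:Equi} and~\ref{lm:Transport}, $H(\xi_n)$ is equi-integrable. Let $E\subset\Omega'$ be measurable. By Lemma~\ref{lm:Lip} and \eqref{Defect}, the functions $\omega_n:=|\Delta|(|\pi_n|^2+|\pi_n-\pi_n'|)$ satisfy
\begin{equation}\label{Error}
\limsup_n\int_E\omega_n\dd x\le C_\delta\int_E|\Delta|e^0\dd x.
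\end{equation}
Since $\pi_n\wk0$, Lemma~\ref{lm:Transport} gives
\begin{equation}\label{Up}
\limsup_n\int_EJ(\gamma_n^0,\xi_n)+\phi(\xi_n-\gamma_n^0)\dd x\le\int_EJ(\gamma^0,\gamma^1)+\phi(\Delta)+C_\delta|\Delta|e^0\dd x.
\end{equation}

We now bound $J(\gamma_n^0,\gamma_n^1)$ from below. The pair $(\gamma_n^1-\gamma_n^0,H(\gamma_n^1)-H(\gamma_n^0))$ converges weakly to $(\Delta,H(\gamma^1)-H(\gamma^0)+e^1-e^0)$. Apart from its $\tau$-term, $J$ is a convex function of this pair. For the $\tau$-term, set $M_n:=M(\gamma_n^0,\gamma_n^1)$ and $M:=M(\gamma^0,\gamma^1)$. Each entry of $M_n$ is the determinant of a row of $\gamma_n^1-\gamma_n^0$ and two rows of $P(\gamma_n^0)$. So $M_n\wk M$ by Lemma~\ref{lm:Compatible}(iii), and Lemma~\ref{lm:J}(ii) gives
\[ \liminf_n\int_EG(M_n)+\frac{c_0}2|M_n-M|^2\dd x\ge\int_EG(M)\dd x. \]
On $\Omega'$ we have
\[ M_n-M=\big(\gamma_n^1-\xi_n-\lambda(\pi_n-\pi_n')\big)\adj P(\gamma_n^0)+\Delta\big(\adj P(\gamma_n^0)-\adj P(\gamma^0)\big), \]
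and therefore $\frac{c_0}2|M_n-M|^2\le c_1|\gamma_n^1-\xi_n|^2+C_\delta\omega_n$. Together with \eqref{Error}, these facts yield
\begin{multline}\label{Down}
\liminf_n\int_EJ(\gamma_n^0,\gamma_n^1)+\tau c_1|\gamma_n^1-\xi_n|^2\dd x\\
\ge\int_EJ(\gamma^0,\gamma^1)+(e^1-e^0)-\kappa|e^1-e^0|-C_\delta|\Delta|e^0\dd x.
\end{multline}

Inserting \eqref{Up} and \eqref{Down} into Lemma~\ref{lm:Local}, we find
\[ \int_E(e^1-e^0)-\kappa|e^1-e^0|-C_\delta|\Delta|e^0\dd x\le2r(s,t). \]
Take $E:=\Omega'\cap\{(1-\kappa)(e^1-e^0)>C_\delta|\Delta|e^0\}$.
\end{proof}

\subsection{Propagation of Compactness}

\begin{proposition}\label{pp:Strong}
For every $t\in[0,T]$, the states $z_n(t)$ converge strongly to $\gamma(t)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:Equi} and Vitali's theorem, it suffices to show that $\gamma_n(t)\to\gamma(t)$ in $\mathrm L^1$. This holds at $t=0$ by assumption, and so $e(0)=0$.

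Fix $t>0$. By Lemma~\ref{lm:Hahn}, there is a sequence of partitions of $[0,t]$ along which
\begin{equation}\label{Residual}
\sum_k|r(t_{k-1},t_k)|\to0.
\end{equation}
From any subsequence of the indices $n$, extract another one along which the defect is defined at all points of all these partitions. By \eqref{Defect}, it is enough to prove that $e(t)=0$.

Consider one of the partitions, $0=t_0<\dots<t_N=t$. Write $e_k:=e(t_k)$, $h_k:=h(t_k)$ and $\Delta_k:=\gamma(t_k)-\gamma(t_{k-1})$. The dissipation bound in \eqref{Apriori} and weak lower semicontinuity give
\begin{equation}\label{NoLock}
\int_\Omega\max_kh_k\dd x\le\int_\Omega h_0\dd x+\sum_k\|h_k-h_{k-1}\|_{\mathrm L^1}\le C/\kappa.
\end{equation}
For $L\ge1$, let
\[ \Omega_L:=\Big\{x\in\Omega:\ \max_kh_k(x)\le L,\ \sum_k|\Delta_k(x)|\le L\Big\}. \]
By \eqref{VarGamma} and \eqref{NoLock}, $|\Omega\setminus\Omega_L|\le C/L$, with $C$ independent of the partition. Choose $\delta>0$, depending only on $L$, such that $\{H\le L\}\subset U_{3\delta}$. Since $H(\gamma(t_k))\le h_k$, Lemma~\ref{lm:Step} applies on $\Omega_L$ at every step. It gives
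\[ e_k\le(1+C_L|\Delta_k|)\,e_{k-1}+\varrho_k\quad\text{on }\Omega_L,\qquad\varrho_k\ge0,\qquad\int_{\Omega_L}\varrho_k\dd x\le\frac{2r(t_{k-1},t_k)}{1-\kappa}. \]
We iterate this at each point of $\Omega_L$, starting from $e_0=0$, and obtain $e(t)\le\exp(C_LL)\sum_k\varrho_k$ there. Therefore
\[ \int_\Omega e(t)\dd x\le\sup_{|E|\le C/L}\int_Ee(t)\dd x+\frac{2\exp(C_LL)}{1-\kappa}\sum_k|r(t_{k-1},t_k)|. \]
The last term vanishes along the partitions, by \eqref{Residual}. Letting $L\to\infty$ then gives $e(t)=0$.
\end{proof}

\begin{remark}\label{rm:kappa}
The assumption $\kappa>0$ is used only in \eqref{NoLock}, to keep almost every material point away from $\partial U$. Suppose instead that $\kappa=0$, and that the weak limit satisfies $H(\gamma(t))\le\overline h$ a.e.\ for every $t$, for some finite measurable $\overline h$. Then $\overline h$ can replace $\max_kh_k$ in the definition of $\Omega_L$, and Theorem~\ref{tm:Hom} remains true. We do not know whether this condition always holds when $\kappa=0$.
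\end{remark}

\subsection{Proof of Theorem~\ref{tm:Hom}}\label{s:Proof}
Conclusions (i) and (iii) were proved in Section~\ref{s:Weak}. Conclusion (ii) follows from Proposition~\ref{pp:Strong}, since $K$ is bounded. Set $q:=(y,\gamma)$.

\smallskip\noindent\textit{Stability.} Fix $t$ and $\hat q\in\Qc_\infty$. By Proposition~\ref{pp:Strong}, we may apply Lemma~\ref{lm:Mutual} to $z_n(t)$ and $\hat q$, and test (S) with the resulting states. Since $y(t)$ attains $\Ic(t,\gamma(t))$, combining this with \eqref{Lower} gives
\[ \Ec(t,q(t))\le\liminf_n\Ec(t,q_n(t))\le\limsup_n\Ec(t,q_n(t))\le\Ec(t,\hat q)+\Dc(\gamma(t),\hat\gamma). \]
So $q(t)$ is stable. The choice $\hat q=q(t)$ shows that the total energies converge. The core energies then converge too, because $\int H(\gamma_n(t))$ converges and $\Wc_e(y_n(t),\gamma_n(t))-\langle f(t),y_n(t)\rangle\to\Ic(t,\gamma(t))$.

\smallskip\noindent\textit{Energy Balance.} By (i), (ii) and Lemma~\ref{lm:J}(iii), we have $\Dc(\gamma(s),\gamma(t))\le\liminf_n\Dc(z_n(s),z_n(t))$. Using (E) and \eqref{Fatou}, we deduce that
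\begin{equation}\label{Chain}
\begin{aligned}
\Diss(\gamma;[0,t])&\le\liminf_n\Diss(z_n;[0,t])\le\limsup_n\Diss(z_n;[0,t])\\
&\le\Ec(0,q(0))-\Ec(t,q(t))-\int_0^t\langle\dot f,y\rangle\dd\sigma.
\end{aligned}
\end{equation}
Conversely, test the stability of $q(t_{k-1})$ with $q(t_k)$ and sum over a partition of $[0,t]$. This shows that the last expression in \eqref{Chain} is at most $\Diss(\gamma;[0,t])+\sum_kr(t_{k-1},t_k)$. By \eqref{Residual}, equality holds throughout \eqref{Chain}. This proves (iv) and the energy balance on $[0,t]$. Since $\Diss$ is additive, the balance holds on every $[s,t]$. \qed

\subsection{Proof of Theorem~\ref{tm:Field}}
Apply Lemma~\ref{lm:Mutual} to $z_n^0:=(0,0)$ and $q_0$. This gives discrete states that are $o(1)$-stable at time $0$ and have bounded energy. Their slip states converge strongly, and their deformations uniformly, to those of $q_0$. Evolve them by Theorem~\ref{tm:Discrete} with $N=n$, and apply Theorem~\ref{tm:Hom}. \qed

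\subsection{Proof of Theorem~\ref{tm:Rec}}
The map $\gamma\colon[0,T]\to\mathrm L^1$ has bounded variation, so its discontinuities can be enumerated. For $j\in\N$, use Lemma~\ref{lm:Hahn} to choose a partition $0=t_0<\dots<t_N=T$ of mesh at most $1/j$ that contains the first $j$ discontinuities and satisfies
\begin{equation}\label{RecHahn}
\sum_k\int_{t_{k-1}}^{t_k}\|y(\sigma)-y(t_{k-1})\|_\infty\dd\sigma\le1/j.
\end{equation}
Starting from the slip state $(0,0)$, apply Lemma~\ref{lm:Mutual} successively to $q(t_0),\dots,q(t_N)$. This gives states $q_n^k\in\Qc_n$. Let $q_{n,j}$ equal $q_n^k$ on $[t_k,t_{k+1})$ and $q_n^N$ at $T$.

By Lemma~\ref{lm:Mutual} and the energy balance for $q$,
\[ \limsup_n\big(\Ec(t_k,q_n^k)+\Dc(z_n^{k-1},z_n^k)-\Ec(t_k,q_n^{k-1})\big)\le\int_{t_{k-1}}^{t_k}\langle\dot f(\sigma),y(t_{k-1})-y(\sigma)\rangle\dd\sigma. \]
In view of \eqref{Jumps} and \eqref{RecHahn}, $q_{n,j}$ satisfies (E) with error $C/j$ for large $n$. Each $q_n^k$ is $o(1)$-stable at $t_k$. As in the proof of Theorem~\ref{tm:Discrete}, (S) therefore holds with error $C/j$ for large $n$. By \eqref{Apriori} for $q$, the constant $C$ does not depend on $j$.

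Choose $j(n)\to\infty$ so slowly that these statements hold for $j=j(n)$, and that
\[ \max_k\big(\|\gamma_n^k-\gamma(t_k)\|_{\mathrm L^1}+\|y_n^k-y(t_k)\|_\infty\big)\le1/j(n). \]
We use the same initial states $q_n^0$ for every $j$, and set $q_n:=q_{n,j(n)}$. By \eqref{RecHahn}, $y_n\to y$ in $\mathrm L^1([0,T];\mathrm C(\overline\Omega;\R^3))$. Every $t$ is either a continuity point of $\gamma$ or eventually a partition point, so $\gamma_n(t)\to\gamma(t)$ in $\mathrm L^1$.

Finally, apply Theorem~\ref{tm:Hom} to an arbitrary subsequence. The limiting solution has slip field $\gamma$. Its energy at time $t$ is $\Ic(t,\gamma(t))+\int H(\gamma(t))+\Wc_c(\gamma(t))$, which equals $\Ec(t,q(t))$ by stability. Hence (i), (ii) and (iv) hold along the whole sequence. \qed

\appendix

\section{Miscellaneous Results}

\subsection{Truncation near a Convex Set}
We quote M\"uller's sharp version of Zhang's truncation theorem~\cite{Muller}.

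\begin{theorem}\label{tm:Muller}
Let $K_0\subset X$ be compact and convex, and let $u_j\in\mathrm W^{1,1}_{\mathrm{loc}}(\R^3;\R^m)$ satisfy $\int_{\R^3}\dist(\nabla u_j,K_0)\dd x\to0$. Then there are Lipschitz maps $v_j$ with
\[ \|\dist(\nabla v_j,K_0)\|_\infty\to0,\qquad|\{u_j\ne v_j\}|\to0. \]
\end{theorem}

\subsection{A Hahn Lemma}
The following approximation by Riemann sums is classical; see also~\cite{DFT,BRT}.

\begin{lemma}\label{lm:Hahn}
Let $g$ be a bounded measurable map from $[0,t]$ to a separable Banach space, let $F\subset[0,t]$ be finite, and let $\eps>0$. Then there is a partition of $[0,t]$ that contains $F$, has mesh at most $\eps$, and satisfies
\[ \sum_k\int_{t_{k-1}}^{t_k}\|g(\sigma)-g(t_{k-1})\|+\|g(\sigma)-g(t_k)\|\dd\sigma\le\eps. \]
\end{lemma}

\begin{proof}
Extend $g$ by zero and form the sum for the grid $a+h\mathbb Z$. Its average over $a\in(0,h)$ equals $h^{-1}\int_{-h}^h\|g(\cdot+\sigma)-g\|_{\mathrm L^1}\dd\sigma$, which tends to $0$ with $h$. Restricting the grid to $[0,t]$ and inserting the points of $F\cup\{0,t\}$ increases the sum by at most $O(h)$.
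\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} E.~Acerbi and N.~Fusco. Semicontinuity problems in the calculus of variations. \emph{Arch. Rational Mech. Anal.}, 86:125--145, 1984.

\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

\bibitem{Ball} J.~M. Ball. Convexity conditions and existence theorems in nonlinear elasticity. \emph{Arch. Rational Mech. Anal.}, 63:337--403, 1977.

\bibitem{BS} A.~Baltov and A.~Sawczuk. A rule of anisotropic hardening. \emph{Acta Mech.}, 1:81--92, 1965.

\bibitem{BRT} P.~Bonicatto, F.~Rindler, and H.~Turnbull. Homogenisation of elasto-plastic evolutions driven by the flow of dislocations. arXiv preprint.

\bibitem{CV} C.~Castaing and M.~Valadier. \emph{Convex Analysis and Measurable Multifunctions}. Lecture Notes in Mathematics 580. Springer, 1977.

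\bibitem{CN} P.~G. Ciarlet and J.~Ne\v cas. Injectivity and self-contact in nonlinear elasticity. \emph{Arch. Rational Mech. Anal.}, 97:171--188, 1987.

\bibitem{CGO} S.~Conti, A.~Garroni, and M.~Ortiz. The line-tension approximation as the dilute limit of linear-elastic dislocations. \emph{Arch. Ration. Mech. Anal.}, 218:699--755, 2015.

\bibitem{DFT} G.~Dal Maso, G.~A. Francfort, and R.~Toader. Quasistatic crack growth in nonlinear elasticity. \emph{Arch. Ration. Mech. Anal.}, 176:165--225, 2005.

\bibitem{Federer} H.~Federer. \emph{Geometric Measure Theory}. Springer, 1969.

\bibitem{Federer74} H.~Federer. Real flat chains, cochains and variational problems. \emph{Indiana Univ. Math. J.}, 24:351--407, 1974.

\bibitem{FG} M.~Fortuna and A.~Garroni. Homogenization of line tension energies. arXiv:2304.12132.

\bibitem{FD} G.~Friesecke and G.~Dolzmann. Implicit time discretization and global existence for a quasi-linear evolution equation with nonconvex energy. \emph{SIAM J. Math. Anal.}, 28:363--380, 1997.

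\bibitem{GLP} A.~Garroni, G.~Leoni, and M.~Ponsiglione. Gradient theory for plasticity via homogenization of discrete dislocations. \emph{J. Eur. Math. Soc.}, 12:1231--1266, 2010.

\bibitem{HR} T.~Hudson and F.~Rindler. Elasto-plastic evolution of single crystals driven by dislocation flow. \emph{Math. Models Methods Appl. Sci.}, 32:851--910, 2022.

\bibitem{Lions} P.-L. Lions. \emph{Mathematical Topics in Fluid Mechanics, Vol.~2: Compressible Models}. Oxford University Press, 1998.

\bibitem{MM09} A.~Mainik and A.~Mielke. Global existence for rate-independent gradient plasticity at finite strain. \emph{J. Nonlinear Sci.}, 19:221--248, 2009.

\bibitem{MM06} A.~Mielke and S.~M\"uller. Lower semicontinuity and existence of minimizers in incremental finite-strain elastoplasticity. \emph{Z. Angew. Math. Mech.}, 86:233--250, 2006.

\bibitem{MR} A.~Mielke and T.~Roub\'\i\v cek. \emph{Rate-Independent Systems: Theory and Application}. Springer, 2015.

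\bibitem{MRS} A.~Mielke, T.~Roub\'\i\v cek, and U.~Stefanelli. $\Gamma$-limits and relaxations for rate-independent evolutionary problems. \emph{Calc. Var. Partial Differential Equations}, 31:387--416, 2008.

\bibitem{MPS} M.~G. Mora, M.~A. Peletier, and L.~Scardia. Convergence of interaction-driven evolutions of dislocations with Wasserstein dissipation and slip-plane confinement. arXiv:1409.4236.

\bibitem{Muller} S.~M\"uller. A sharp version of Zhang's theorem on truncating sequences of gradients. \emph{Trans. Amer. Math. Soc.}, 351:4585--4597, 1999.

\bibitem{RC} C.~Reina and S.~Conti. Kinematic description of crystal plasticity in the finite kinematic framework: a micromechanical understanding of $F=F^eF^p$. \emph{J. Mech. Phys. Solids}, 67:40--61, 2014.

\bibitem{RSC} C.~Reina, A.~Schl\"omerkemper, and S.~Conti. Derivation of $F=F^eF^p$ as the continuum limit of crystalline slip. \emph{J. Mech. Phys. Solids}, 89:231--254, 2016.

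\bibitem{Rindler25} F.~Rindler. Energetic solutions to rate-independent large-strain elasto-plastic evolutions driven by discrete dislocation flow. arXiv:2109.14416.

\bibitem{Rindler26} F.~Rindler. A small-distortion geometric model for elasto-plasticity in single crystals driven by the motion of dislocations. arXiv:2609.23728.

\end{thebibliography}

\end{document}
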